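\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal distances in Krull monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid whose class group $G$ is finite with $|G|>2$. Geroldinger and Zhong proved that no minimal distance of $H$ exceeds $\max\{\exp(G)-2, \mathsf r(G)-1\}$, and that this value is attained when all classes contain prime divisors. We give a one-page proof of the upper bound from first principles. It shows, more precisely, that a failure of half-factoriality is always witnessed by two factorizations having at most $\max\{\exp(G), \mathsf r(G)+1\}$ factors each. Three explicit examples then give the equality, and they also settle the case of infinite class groups.
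\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a Krull monoid with class group $G$, for instance the monoid of nonzero integers of a number field. For $a \in H$, the set of lengths $\mathsf L(a)$ consists of all $k$ such that $a$ is a product of $k$ atoms, with $\mathsf L(a)=\{0\}$ for units. This set is finite and nonempty. The differences between consecutive elements of $\mathsf L(a)$, collected over all $a \in H$, form the set of distances $\Delta(H)$, and $H$ is half-factorial if there are no such differences. As $S$ runs through the divisor-closed submonoids of $H$ which are not half-factorial, the numbers $\min \Delta(S)$ form the {\it set of minimal distances} $\Delta^*(H)$.

For finite $G$, this set supplies the differences in the Structure Theorem for Sets of Lengths (\cite[Chapter 4]{Ge-HK06}), and it is a standard tool for recovering the class group from the arithmetic (\cite{Sc09, Zh18, Zh26}). Early results are collected in \cite[Section 6.8]{Ge-HK06}, and cyclic groups are treated in depth in \cite{Pl-Sc}. Schmid \cite{Sc09} found $\max \Delta^*(H)$ for $p$-groups with prime divisors in all classes. The general result, stated next, is due to Geroldinger and Zhong \cite[Theorem 1.1]{Ge-Zh16}, who quote the assertion on infinite groups from Chapman, Schmid, and Smith \cite{Ch-Sc-Sm08}. We write $\exp(G)$ for the exponent and $\mathsf r(G)$ for the rank of $G$, and we put $\max \emptyset = 0$.

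\begin{theorem} \label{1.1}
The following hold for every Krull monoid $H$ with class group $G$.
\begin{enumerate}
\item $\Delta^*(H)$ is empty when $|G| \le 2$.
\item $\max \Delta^*(H) \le \max\{\exp(G)-2, \mathsf r(G)-1\}$ when $2<|G|<\infty$.
\item If all classes contain prime divisors, then equality holds in {\rm (2)}, and $\Delta^*(H)=\N$ when $G$ is infinite.
\end{enumerate}
\end{theorem}

Our aim is a short and self-contained proof of all three parts. The difficulty lies in the upper bound. The proof in \cite{Ge-Zh16} passes to minimal non-half-factorial subsets of $G$, normalizes them by transfer homomorphisms, and quotes results of Schmid on $p$-groups and on cross numbers. The remaining sets are handled by extremal choices and case distinctions (\cite[Lemmas 3.5 and 3.6]{Ge-Zh16}). Zhong \cite{Zh18} refined this method and obtained finer information on $\Delta^*(H)$. We use none of these steps. Instead, we prove the following statement directly, and the first two parts of Theorem \ref{1.1} are immediate consequences.

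\begin{theorem} \label{1.2}
Let $H$ be a Krull monoid with finite class group $G$, and let $S \subset H$ be a divisor-closed submonoid which is not half-factorial. Then there are atoms $u_1, \ldots, u_k, v_1, \ldots, v_l$ of $S$ with
\[
u_1 \cdot \ldots \cdot u_k = v_1 \cdot \ldots \cdot v_l \qquad \text{and} \qquad 2 \le k < l \le \max\{\exp(G), \mathsf r(G)+1\} \,.
\]
\end{theorem}

The idea is that, in the absence of such a relation, the atoms of cross number one generate a {\it saturated} submonoid of the associated monoid of zero-sum sequences (Assertion {\bf A2} in Section \ref{3}). It then suffices to show that they generate the quotient group, and this can be checked one prime at a time.

The saturation statement is the new step, while the other ingredients have antecedents. The two cross number estimates with which we begin are standard (\cite[Section 6.8]{Ge-HK06}, \cite[Lemma 3.1]{Ge-Zh16}). Multiplying by atoms of cross number one until a product of such atoms is reached is an idea from \cite[Lemma 3.6]{Ge-Zh16}. Keeping only those factors which are needed to cover a given atom is the usual way to bound tame and catenary degrees (\cite[Section 3.4]{Ge-HK06}; see \cite[Section 3]{Zh26} for a use related to ours). The passage to primary components in {\bf A3} follows \cite[Lemma 3.5]{Ge-Zh16}. The fact behind {\bf A3}, that the relations among elements of $G$ are generated by those involving at most $\mathsf r(G)+1$ elements, is known in invariant theory (\cite[Theorem 2.1]{Do17}). Tests for half-factoriality of a different kind are given in \cite{G-L-T-Z21}. We do not reprove the inverse results of \cite{Ge-Zh16} or the refinements in \cite{Zh18}, and we have not been able to consult the recent monograph \cite{G-G-Z26}.

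Section \ref{2} fixes notation and recalls the reduction to zero-sum sequences. Theorem \ref{1.2} is proved in Section \ref{3}. Section \ref{4} contains the examples and the proof of Theorem \ref{1.1}.

\section{Background on Krull monoids and on zero-sum sequences} \label{2}

Our notation follows \cite{Ge-HK06}. In particular, $\N = \{1, 2, \ldots\}$, intervals $[a,b]$ consist of integers, and monoids are commutative and cancellative. A submonoid of $H$ is {\it divisor-closed} if it contains all divisors in $H$ of its elements. We write $\mathcal L(H) = \{\mathsf L(a) \mid a \in H\}$, and $\mathcal F(P)$ is the free abelian monoid with basis $P$. The rank of a finite abelian group $G$ is the maximum, over all primes $p$, of $\dim_{\mathbb F_p} G/pG = \dim_{\mathbb F_p} \{g \in G \mid pg=0\}$. It does not increase on passing to subgroups.

\medskip
\noindent
{\bf Zero-sum sequences.} Let $G_0$ be a subset of an additive abelian group $G$. The elements $T = g_1 \cdot \ldots \cdot g_l$ of $\mathcal F(G_0)$ are the {\it sequences} over $G_0$. Such a sequence has length $|T|=l$, sum $\sigma(T)=g_1+\ldots+g_l$, and support $\supp(T)=\{g_1, \ldots, g_l\}$, and $\mathsf v_g(T)$ is the multiplicity of $g$ in $T$. The sequences with sum zero form a monoid $\mathcal B(G_0)$, in which divisibility is the same as in $\mathcal F(G_0)$. Its atoms are the minimal nonempty zero-sum sequences, and we abbreviate $\Delta(\mathcal B(G_0))$ to $\Delta(G_0)$.

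If $G$ is finite, then the {\it cross number}
\[
\mathsf k(T) = \sum_{i=1}^l \frac{1}{\ord(g_i)}
\]
is additive on products, and $|T| \le \exp(G)\, \mathsf k(T)$. For $g \in G_0$, the sequence $g^{\ord(g)}$ is an atom of cross number one, and hence $\mathsf v_g(U) \le \ord(g)$ for every atom $U$.

\medskip
\noindent
{\bf Krull monoids.} A Krull monoid $H$ is a monoid with a divisor theory. This is a homomorphism $\varphi \colon H \to \mathcal F(P)$ such that $\varphi(a) \mid \varphi(b)$ implies $a \mid b$, and such that each $p \in P$ is a greatest common divisor of finitely many elements of $\varphi(H)$. The class group $G$ is the quotient group of $\mathcal F(P)$ modulo that of $\varphi(H)$. We write $[a] \in G$ for the class of $a \in \mathcal F(P)$, and $G_Q = \{[p] \mid p \in Q\}$ for $Q \subset P$. Thus $G_P=G$ means that all classes contain prime divisors. The next lemma is classical (\cite[Theorem 3.4.10 and Proposition 4.3.13]{Ge-HK06}), and we include the argument for completeness.

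\begin{lemma} \label{2.1}
Let $H$ be a Krull monoid as above. The systems $\mathcal L(S)$, for divisor-closed submonoids $S \subset H$, are precisely the systems $\mathcal L(\mathcal B(G_0))$, for subsets $G_0 \subset G_P$. Hence
\[
\Delta^*(H) = \{\min \Delta(G_0) \mid G_0 \subset G_P, \ \Delta(G_0) \ne \emptyset\} \,.
\]
\end{lemma}

\begin{proof}
Units do not affect lengths, and $\varphi$ identifies $H$ modulo units with $\{a \in \mathcal F(P) \mid [a]=0\}$. So we may assume that $H$ is this monoid. For $Q \subset P$, the submonoid $H_Q = H \cap \mathcal F(Q)$ is divisor-closed. Conversely, let $S$ be divisor-closed and let $Q$ be the set of primes occurring in its elements. Each element of $H_Q$ divides a product of elements of $S$, whence $S=H_Q$.

The map $p_1 \cdot \ldots \cdot p_l \mapsto [p_1] \cdot \ldots \cdot [p_l]$ sends $H_Q$ onto $\mathcal B(G_Q)$. On both sides, the factorizations arise from the partitions of $[1,l]$ into minimal nonempty sets $I$ with $\sum_{i \in I}[p_i]=0$. Thus the map preserves sets of lengths. Finally, every subset of $G_P$ has the form $G_Q$.
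\end{proof}

\section{The upper bound for $\Delta^*(H)$} \label{3}

\begin{proposition} \label{3.1}
Let $G$ be a finite abelian group with exponent $n$ and rank $r$, let $N = \max\{n, r+1\}$, and let $G_0 \subset G$. Suppose that
\begin{equation} \label{short}
|\mathsf L(B) \cap [0,N]| \le 1 \qquad \text{for all} \quad B \in \mathcal B(G_0) \,.
\end{equation}
Then $\mathcal B(G_0)$ is half-factorial.
\end{proposition}

\begin{proof}
If $U = g_1 \cdot \ldots \cdot g_l$ is an atom of $\mathcal B(G_0)$, then
\[
U^n = \prod_{i=1}^l \big( g_i^{\ord(g_i)} \big)^{n/\ord(g_i)}
\]
has the lengths $n$ and $n\mathsf k(U)$. Therefore \eqref{short} forces $\mathsf k(U) \ge 1$.

Let $M \subset \mathcal B(G_0)$ be the submonoid generated by the atoms of cross number one. We prove three assertions, each for all $B \in \mathcal B(G_0)$.

\begin{enumerate}
\item[{\bf A1.}] If $B$ divides a product of at most $N$ atoms of cross number one, then $B \in M$. In particular, $B \in M$ whenever $|\supp(B)| \le r+1$.
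\end{enumerate}

\noindent
{\it Proof of {\bf A1}.} Let $BC$ be a product of $l \le N$ atoms of cross number one. Factoring $B$ and $C$ separately into atoms, we get $BC = U_1 \cdot \ldots \cdot U_k$, where
\[
k \le \mathsf k(U_1) + \ldots + \mathsf k(U_k) = l \le N \,.
\]
By \eqref{short} we have $k=l$. So all $U_i$ have cross number one, and $B \in M$. For the second statement, apply the first to each atom dividing $B$, noting that such an atom divides $\prod_{g \in \supp(B)} g^{\ord(g)}$.

\begin{enumerate}
\item[{\bf A2.}] If $A \in M$ and $AB \in M$, then $B \in M$.
\end{enumerate}

\noindent
{\it Proof of {\bf A2}.} Since the factors of $A$ can be removed one at a time, we may assume that $A$ is an atom of cross number one. Then $|A| \le n$. Write $AB = V_1 \cdot \ldots \cdot V_t$ with atoms $V_i$ of cross number one. At most $|A|$ of the $V_i$ are needed to supply the terms of $A$. So, after renumbering,
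\[
V_1 \cdot \ldots \cdot V_s = AC \qquad \text{with} \quad s \le n \quad \text{and} \quad C \in \mathcal B(G_0) \,.
\]
Now {\bf A1} gives $C \in M$, and hence $B = C V_{s+1} \cdot \ldots \cdot V_t \in M$.

\begin{enumerate}
\item[{\bf A3.}] If $p$ is a prime and $n = p^{\nu} m$ with $\nu \ge 0$ and $p \nmid m$, then $B^m \in M$.
\end{enumerate}

\noindent
{\it Proof of {\bf A3}.} The group $K = \langle mg \mid g \in G_0 \rangle$ satisfies $p^{\nu}K = \{0\}$, and the vector space $K/pK$ has dimension at most $r$. So there is a set $E \subset G_0$ with $|E| \le r$ such that $K = K' + pK$, where $K' = \langle mg \mid g \in E \rangle$. Iteration yields $K = K' + p^{\nu}K = K' \subset \langle E \rangle$.

Let $B = g_1 \cdot \ldots \cdot g_l$. As $G$ is finite, every element of $\langle E \rangle$ is the sum of a sequence over $E$, and we choose $T_i \in \mathcal F(E)$ with $\sigma(T_i) = -mg_i$. In the equation
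\[
(T_1 \cdot \ldots \cdot T_l) \, B^m = (g_1^m T_1) \cdot \ldots \cdot (g_l^m T_l) \,,
\]
each expression in parentheses is a zero-sum sequence with at most $r+1$ distinct terms, and so it lies in $M$ by {\bf A1}. Thus $B^m \in M$ by {\bf A2}.

\medskip
To conclude, let $B \in \mathcal B(G_0)$ and let $e \in \N$ be minimal with $B^e \in M$. By {\bf A2} and division with remainder, $e$ divides every $m \in \N$ with $B^m \in M$. By {\bf A3}, no prime divides $e$, and so $B \in M$. In particular, every atom has cross number one, whence $\mathsf L(B) = \{\mathsf k(B)\}$ for all $B \in \mathcal B(G_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
By Lemma \ref{2.1} and Proposition \ref{3.1}, some element of $S$ has two lengths $k < l \le \max\{\exp(G), \mathsf r(G)+1\}$. Units and atoms have only one length, so $k \ge 2$.
\end{proof}

\section{Realization results for $\Delta^*(H)$} \label{4}

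The examples below are of familiar types, and we claim no novelty for them. For the sets in (a) see \cite{Ch-Ch-Sm07} and \cite[Section 2]{Pl-Sc}, and for those in (b) see \cite[Proposition 6.8.1]{Ge-HK06}.

\begin{lemma} \label{4.1}
Let $G$ be an abelian group and $d \in \N$. Each of the following conditions implies that $d = \min \Delta(G_0)$ for some $G_0 \subset G$.
\begin{enumerate}
\item[(a)] $G$ has an element of order $dxy+x+y$ for some $x,y \in \N$.
\item[(b)] $G$ has a subgroup isomorphic to $(\Z/p\Z)^{d+1}$ for some prime $p$.
\item[(c)] $G$ has an element of infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give a set $G_0$, a homomorphism $\lambda \colon \mathcal B(G_0) \to (\Z,+)$ with $\lambda(U) \equiv 1 \pmod d$ for all atoms $U$, and a product of two atoms which is also a product of $d+2$ atoms. This suffices. Indeed, all lengths of $B \in \mathcal B(G_0)$ are then congruent to $\lambda(B)$ modulo $d$, so every distance is a multiple of $d$, and the product shows that $d$ is a distance.

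\smallskip
(a) Let $g$ have order $n = dxy+x+y$, and put $a = dy+1$ and $b = dx+1$. Then
\[
n = ax+y = by+x \qquad \text{and} \qquad ab = dn+1 \,.
\]
So $h = ag$ is distinct from $g$, has order $n$, and satisfies $bh=g$. Let $G_0 = \{g,h\}$, and for $B = g^i h^j \in \mathcal B(G_0)$ put
\[
\lambda(B) = \frac{i+aj}{n} \qquad \text{and} \qquad \mu(B) = \frac{bi+j}{n} \,.
\]
Both values are positive integers when $B$ is nonempty, so $B$ is an atom as soon as one of them equals $1$. For example, $W = g^y h^x$ is an atom. Since $a\mu(B) - \lambda(B) = di$, we have $\lambda(B) \equiv \mu(B) \pmod d$.

Let $U = g^i h^j$ be any atom. Then $i,j \le n$, and $j \le x$ or $i \le y$ because $W$ is not a proper divisor of $U$. If $j \le x$, then $i+aj < 2n$ and $\lambda(U)=1$. If $i \le y$, then likewise $\mu(U)=1$. Either way, $\lambda(U) \equiv 1 \pmod d$. Finally,
\[
(g^{y+a} h^{x-1}) \, (g^{y-1} h^{x+b}) = W^{d+2} \,,
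\]
where the first factor has $\lambda = 1$ and the second has $\mu = 1$.

\smallskip
(b) Let $e_1, \ldots, e_{d+1}$ be a basis of the subgroup, let $e_0$ be the sum of these elements, and let $G_0 = \{e_0, \ldots, e_{d+1}\}$. A sequence $B$ over $G_0$ has sum zero if and only if $p$ divides $\mathsf v_{e_0}(B) + \mathsf v_{e_i}(B)$ for all $i \in [1,d+1]$. Hence the atoms are $e_1^p, \ldots, e_{d+1}^p$ and $W_j = e_0^j (e_1 \cdot \ldots \cdot e_{d+1})^{p-j}$ for $j \in [1,p]$. On these,
\[
\lambda(B) = \frac1p \sum_{i=1}^{d+1} \big( \mathsf v_{e_0}(B) + \mathsf v_{e_i}(B) \big)
\]
takes only the values $1$ and $d+1$. Moreover, $W_1 W_{p-1} = e_0^p \cdot \ldots \cdot e_{d+1}^p$.

\smallskip
(c) Let $g$ have infinite order, let $h = (d+1)g$, and let $G_0 = \{g,-g,h,-h\}$. Apart from $(-g)g$ and $(-h)h$, no atom contains two opposite terms. So the only further atoms are $U = (-g)^{d+1}h$ and $V = g^{d+1}(-h)$. On these four atoms, $\lambda = \mathsf v_g + \mathsf v_h$ takes only the values $1$ and $d+1$. Moreover, $UV = \big((-g)g\big)^{d+1} \big((-h)h\big)$.
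\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Suppose that $G$ is finite. For a divisor-closed submonoid $S \subset H$ with $\Delta(S) \ne \emptyset$, Theorem \ref{1.2} gives
\[
1 \le \min \Delta(S) \le l-k \le \max\{\exp(G)-2, \mathsf r(G)-1\} \,.
\]
This proves (2). It also proves (1), since the right-hand side is not positive when $|G| \le 2$.

For (3), let $G_P = G$. By Lemma \ref{2.1}, every $d \in \N$ satisfying one of the conditions of Lemma \ref{4.1} belongs to $\Delta^*(H)$.

\smallskip
\noindent
CASE 1: \ $2 < |G| < \infty$.

The integer $d = \max\{\exp(G)-2, \mathsf r(G)-1\}$ is positive. If $d = \exp(G)-2$, then (a) holds with $x=y=1$. If $d = \mathsf r(G)-1$, then (b) holds.

\smallskip
\noindent
CASE 2: \ $G$ is infinite.

Let $d \in \N$, and suppose that (b) and (c) fail. Then $G$ is a torsion group in which each primary component of finite exponent is finite. This leaves two possibilities, where $\phi$ denotes Euler's function.
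\begin{itemize}
\item All powers of some prime $p$ occur as orders of elements. Put $x=p$ and $m = p^{\phi(dp+1)}$.
\item Infinitely many primes occur as orders of elements. Put $x=1$, and let $m$ be a product of $\phi(d+1)$ distinct such primes which do not divide $d+1$ and are congruent to each other modulo $d+1$.
\end{itemize}
In both situations $G$ has an element of order $xm$, and Euler's theorem gives $m = 1+(dx+1)z$ for some $z \in \N$. With $y = xz$ we obtain $xm = dxy+x+y$, so (a) holds.
\end{proof}

\end{document}
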